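# A short proof that annealed two-point estimates imply quenched mixing and the quenched central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeWitt and Dolgopyat proved that, for IID volume-preserving diffeomorphisms, annealed exponential mixing of the two-point motion implies quenched exponential mixing. If the two-point motion also satisfies an annealed central limit theorem with a polynomial rate, they obtain the quenched central limit theorem for all Sobolev and Hölder observables simultaneously. We give a short, self-contained proof of both theorems. We bound the worst-case correlation by testing the mixing hypothesis on the kernel of a spectral projection, and then apply Birkhoff's theorem to the sum of these worst-case correlations. The proof needs no nets, concentration inequalities or independence, and a logarithmic annealed rate suffices.

## 1. Statements

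Let $M$ be a closed Riemannian manifold of dimension $d$, with normalized volume $dx$. Let $\sigma$ be a measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $(\omega,x)\mapsto f_\omega(x)$ be measurable, with each $f_\omega:M\to M$ preserving volume. Put

$$F^n=F^n_\omega=f_{\sigma^{n-1}\omega}\circ\dots\circ f_\omega,\qquad S_NA=\sum_{n=0}^{N-1}A\circ F^n .$$

The setting of DeWitt and Dolgopyat [DD] is the special case in which the maps $f_{\sigma^n\omega}$ are IID diffeomorphisms.

Observables are real-valued. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm. On $M$ and on $M\times M$, the Sobolev norm is $\|u\|_s=\|(1-\Delta)^{s/2}u\|$. The space of zero-mean functions in $H^s(M)$ is denoted $H^s_0$.

The first hypothesis is annealed exponential mixing of the two-point motion.

> **(M)** There are $p\ge0$ and $\alpha,C_0>0$ such that, for all $k\ge 0$ and all smooth zero-mean $U,V$ on $M\times M$,
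> $$\Big|\mathbb E\iint U(x,y)\,V(F^kx,F^ky)\,dx\,dy\Big|\le C_0e^{-\alpha k}\|U\|_p\|V\|_p .$$

**Theorem A.** *Assume (M). Let $s>0$ and*
$$0<\beta<\gamma:=\frac{s\alpha}{2s+2p+d}.$$
*There is a random variable $C$ with $\mathbb E\,C^2<\infty$ such that, almost surely, for all $n,k\ge0$ and all $A,B\in H^s_0$,*
$$|\langle A\circ F^n_\omega,\,B\circ F_\omega^{n+k}\rangle|\le C(\omega)\,(n+1)\,e^{-\beta k}\|A\|_s\|B\|_s .$$
*In particular, $\mathbb P(C>t)\le t^{-2}\,\mathbb E\,C^2$ for all $t>0$.*

For zero-mean $A$ on $M$, define

$$\mathcal D(A)=\|A\|^2+2\sum_{k\ge1}\mathbb E\langle A,A\circ F^k\rangle .$$

We will see that under (M) this series converges absolutely on every $H^s_0$ with $s>0$. For smooth zero-mean $U$ on $M\times M$, define $S_NU$ and $\mathcal D(U)$ by the same formulas, with $F^k\times F^k$ in place of $F^k$. The error in the annealed central limit theorem is

$$\varepsilon_N(U)=\Big|\mathbb E\iint e^{iS_NU/\sqrt N}\,dx\,dy-e^{-\mathcal D(U)/2}\Big| .$$

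> **(C)** For every smooth zero-mean $A$ on $M$, we have $\sum_{N\ge1}\varepsilon_N(U)/N<\infty$ for both $U(x,y)=A(x)$ and $U(x,y)=A(x)-A(y)$.

**Theorem B.** *Assume (M) and (C). For almost every $\omega$, the following holds for all $s>0$ and all $A\in H^s_0$: under the measure $dx$, the sums $S_NA/\sqrt N$ converge in distribution to $\mathcal N(0,\mathcal D(A))$.*

Here $\mathcal N(0,0)$ is the point mass at $0$.

### These statements contain Theorems 1.6 and 1.7 of [DD]

- **The rate.** In [DD] it is assumed that $\varepsilon_N(U)=O(N^{-\eta})$, with $\eta>0$, for all smooth zero-mean $U$. This implies (C). So does the weaker rate $O((\log N)^{-1-\eta})$.
- **Hölder hypothesis.** For $a>0$ and $p>a+d$, the space $H^p(M\times M)$ embeds continuously in $C^a(M\times M)$. Hence annealed exponential mixing on $C^a(M\times M)$ implies (M).
- **Hölder conclusions.** For $0<s<a$, the space $C^a(M)$ embeds continuously in $H^s(M)$. Hence both theorems hold for zero-mean Hölder observables of every positive exponent.
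- **The prefactor.** The bound in [DD] has $n$ in place of $n+1$, and so must be read with $n\ge1$. In that range $n+1\le2n$.

## 2. Previous work and what is new

Passing from annealed to quenched estimates through second moments and the two-point motion is a well-established method; see [DKK], [ALS] and [ANV]. Quenched mixing simultaneously for all observables was proved in [BBP] for stochastic fluid models and in [DD] in the form above. The usual proof, reproduced also in [CIS, §8], bounds the probability of a large correlation for each pair of Fourier modes and then sums over the modes.

To my knowledge, [DD] contains the only proof, under its hypotheses, of the central limit theorem with a null set independent of the observable. Most of the work there goes into Proposition 6.1, which gives convergence of the quenched variance uniformly over a ball of observables.

Two later papers prove related results. Ben Ovadia and Hafouta [BH, §2] obtain quenched mixing and central limit theorems with rates from two-point estimates, without assuming independence. Auer [A] proves a quenched central limit theorem from quenched mixing of all orders. In these results the observables are fixed before the null set is chosen.

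The contribution here is a simpler proof, based on one random sequence: the worst correlation $c_k(\omega)$ at lag $k$ over the unit ball of $H^s_0$. Since the supremum over observables is taken first, every later bound is uniform in the observable. Moreover, the central limit theorem needs only an *upper bound* on the quenched variance, and Birkhoff's theorem for $\sum_kc_k$ supplies one.

| Task | In [DD] | Here |
|---|---|---|
| Mixing for all observables | A union bound over two modes and two times, resummation for large $s$, then an interpolation lemma (§5) | The kernel identity (3), which treats every $s>0$ directly |
| Uniform control of the variance | Entropy bounds for Hölder and Sobolev balls, Azuma's inequality for short lags, independent blocks for long lags (§6) | Inequality (4) and Birkhoff's theorem |
| From one observable and frequency to all | Separate approximation arguments for the observable and the frequency, repeated for Hölder spaces (§7) | The Lipschitz bound (5) |

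As a by-product, the theorems hold for stationary measurable maps, and (C) replaces the polynomial rate.

Several ingredients are borrowed. The second-moment computation in Step 2 below is the one in [ALS] and [DD]. The summability argument following it is that of Davenport, Erdős and LeVeque [DEL]. Identity (3) is an operator version of the familiar expression of a squared mixing norm through a two-point correlation; compare [CDG]. Using the ergodic theorem for the quenched variance of a *fixed* observable is classical; see [K].

Apart from the two embeddings above, the proofs use three standard facts.

1. **Weyl's bound.** The zero-mean subspace of $L^2(M)$ has an orthonormal basis of smooth real functions $\varphi_j$ with $(1-\Delta)\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j\ge1$. Moreover, $\#\{j:\lambda_j\le L\}\le C_ML^d$ for all $L\ge1$.
2. **Birkhoff's theorem.** If $G\in L^1(\mathbb P)$, then $\frac1N\sum_{n<N}G\circ\sigma^n$ converges almost surely to a finite limit.
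3. **Lévy's theorem.** Pointwise convergence of characteristic functions to a characteristic function implies convergence in distribution.

No result of [DD] is used.

## 3. Proof of Theorem A

Fix $s>0$ and define

$$c_k(\omega)=\sup\big\{|\langle A,B\circ F^k_\omega\rangle| : A,B\in H^s_0,\ \|A\|_s\le1,\ \|B\|_s\le1\big\}.$$

Composition with $F^k_\omega$ is an isometry of $L^2$, so the bilinear form here is continuous and $c_k\le1$. The supremum can be taken over a countable dense set, so $c_k$ is measurable. Since $F^{n+k}_\omega=F^k_{\sigma^n\omega}\circ F^n_\omega$ and $F^n_\omega$ preserves volume,

$$|\langle A\circ F_\omega^n,B\circ F_\omega^{n+k}\rangle|\le c_k(\sigma^n\omega)\,\|A\|_s\|B\|_s\qquad(A,B\in H^s_0).\tag{1}$$

**Lemma.** *Under (M), there is a constant $C_1$ such that $\mathbb E\,c_k^2\le C_1e^{-2\gamma k}$ for all $k\ge0$.*

*Proof.* Let $L\ge1$ and $J=\{j:\lambda_j\le L\}$. Let $\Pi$ be the orthogonal projection onto the span of $\{\varphi_j:j\in J\}$. Its kernel is

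$$K(x,y)=\sum_{j\in J}\varphi_j(x)\varphi_j(y).$$

Take $A,B$ in the unit ball of $H^s_0$. Then $\|A-\Pi A\|$ and $\|B-\Pi B\|$ are at most $L^{-s}$. Replacing $A$ by $\Pi A$, and then $B$ by $\Pi B$, therefore changes $\langle A,B\circ F^k\rangle$ by at most $2L^{-s}$. Expanding $\Pi A$ and $\Pi B$ in the basis and applying Cauchy–Schwarz gives

$$c_k\le h+2L^{-s},\qquad\text{where}\quad h=\Big(\sum_{i,j\in J}\langle\varphi_i,\varphi_j\circ F^k\rangle^2\Big)^{1/2}.\tag{2}$$

Writing each square as a double integral shows that $h^2$ is a single two-point correlation:

$$h^2=\iint K(x,y)\,K(F^kx,F^ky)\,dx\,dy.\tag{3}$$

The function $K$ is smooth and has mean zero. Its summands are orthonormal eigenfunctions of $1-\Delta$ on $M\times M$, with eigenvalues $2\lambda_j^2-1\le2L^2$. Hence $\|K\|_p^2\le(2L^2)^p\,C_ML^d$. By (2), (3) and (M) with $U=V=K$,

$$\mathbb E\,c_k^2\le2\,\mathbb E\,h^2+8L^{-2s}\le2^{p+1}C_0C_M\,L^{2p+d}e^{-\alpha k}+8L^{-2s}.$$

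Choose $L=e^{\gamma k/s}$. Then $L^{2p+d}e^{-\alpha k}=L^{-2s}=e^{-2\gamma k}$. ∎

*Proof of Theorem A.* Define $C\ge0$ by

$$C(\omega)^2=\sum_{n,k\ge0}(n+1)^{-2}e^{2\beta k}\,c_k(\sigma^n\omega)^2 .$$

Since $\sigma$ preserves $\mathbb P$ and $\beta<\gamma$, the Lemma gives $\mathbb E\,C^2<\infty$. Each term is at most the whole sum, so $c_k(\sigma^n\omega)\le C(\omega)(n+1)e^{-\beta k}$. Insert this in (1). The tail bound is Markov's inequality. ∎

## 4. Proof of Theorem B

It suffices to treat one value of $s>0$, and then intersect the sets of full measure obtained for $s=1,\frac12,\frac13,\dots$

By the Lemma,

$$G=2\sum_{k\ge0}c_k$$

is integrable. Consequently the series $\langle A,B\rangle+2\sum_{k\ge1}\mathbb E\langle A,B\circ F^k\rangle$ converges absolutely and defines a bilinear form on $H^s_0$ of norm at most $\mathbb E\,G$. In particular, $\mathcal D$ is well defined and continuous on $H_0^s$.

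Consider the quenched characteristic functional

$$\Phi_N(A)=\int e^{iS_NA/\sqrt N}\,dx .$$

We show that, almost surely, $\Phi_N(A)\to e^{-\mathcal D(A)/2}$ for every $A\in H^s_0$.

### Step 1. Regularity in $A$ and in $N$

Put $R_N=\sum_{j=0}^{N-1}G\circ\sigma^j$. Expanding the square and using (1), we get, for all $0\le N\le n$ and all $A\in H^s_0$,

$$\|S_nA-S_NA\|^2\le2\sum_{j=N}^{n-1}\sum_{k\ge0}|\langle A\circ F^j,A\circ F^{j+k}\rangle|\le(R_n-R_N)\,\|A\|_s^2.\tag{4}$$

By Birkhoff's theorem, $R_N/N$ has a finite limit $r(\omega)$ on a set $\Omega_0$ of full measure. This set does not depend on $A$. Fix $\omega\in\Omega_0$ and let $\Lambda=\sup_{N\ge1}\sqrt{R_N/N}<\infty$.

By (4), $\|S_NA\|\le\Lambda\sqrt N\,\|A\|_s$. Since $|e^{iu}-e^{iv}|\le|u-v|$, it follows that

$$|\Phi_N(A)-\Phi_N(B)|\le\Lambda\,\|A-B\|_s\qquad(N\ge1,\ A,B\in H^s_0).\tag{5}$$

Similarly, for $1\le N\le n$, the identity

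$$\frac{S_nA}{\sqrt n}-\frac{S_NA}{\sqrt N}=\frac{S_nA-S_NA}{\sqrt n}-\Big(1-\sqrt{N/n}\Big)\frac{S_NA}{\sqrt N}$$

together with (4) gives

$$|\Phi_n(A)-\Phi_N(A)|\le\bigg(\sqrt{\frac{R_n-R_N}{n}}+\Lambda\Big(1-\sqrt{N/n}\Big)\bigg)\|A\|_s .$$

As $N\to\infty$, we have $(R_n-R_N)/n=r\cdot(1-N/n)+o(1)$, uniformly in $n\ge N$. So for each $A$ and each $\theta>0$ there are $\delta>0$ and $N_0$ such that

$$|\Phi_n(A)-\Phi_N(A)|\le\theta\qquad\text{whenever }N_0\le N\le n\le(1+\delta)N.\tag{6}$$

### Step 2. One smooth observable

Fix a smooth zero-mean $A$. Put $g=e^{-\mathcal D(A)/2}$ and $Z_N=\Phi_N(A)-g$. Let $U(x,y)=A(x)$ and $V(x,y)=A(x)-A(y)$. Then

$$\Phi_N(A)=\iint e^{iS_NU/\sqrt N}\,dx\,dy,\qquad|\Phi_N(A)|^2=\iint e^{iS_NV/\sqrt N}\,dx\,dy.$$

Also $\mathcal D(U)=\mathcal D(A)$ and $\mathcal D(V)=2\mathcal D(A)$, because the cross terms $\iint A(x)A(F^ky)\,dx\,dy$ vanish. Therefore

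$$\mathbb E|Z_N|^2=\big(\mathbb E|\Phi_N(A)|^2-g^2\big)-2g\operatorname{Re}\big(\mathbb E\,\Phi_N(A)-g\big)\le\varepsilon_N(V)+2g\,\varepsilon_N(U).$$

By (C), the series $\sum_n|Z_n|^2/n$ has finite expectation, so it converges almost surely.

Fix $\omega\in\Omega_0$ for which it converges. Let $\theta>0$, and take $\delta$ and $N_0$ from (6). Suppose that $N\ge N_0$ and $|Z_N|\ge2\theta$. Then $|Z_n|\ge\theta$ for all integers $n\in[N,(1+\delta)N]$. There are at least $\delta N$ such integers, so

$$\sum_{n\ge N}\frac{|Z_n|^2}{n}\ge\frac{\theta^2\delta}{1+\delta}.$$

The left side tends to zero as $N\to\infty$, so this happens for only finitely many $N$. Thus $\Phi_N(A)\to e^{-\mathcal D(A)/2}$ almost surely.

### Step 3. All observables

The finite rational linear combinations of the $\varphi_j$ form a countable dense subset of $H^s_0$, consisting of smooth functions. By Step 2, for almost every $\omega\in\Omega_0$ we have $\Phi_N\to e^{-\mathcal D/2}$ at every point of this subset.

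Fix such an $\omega$. The functions $\Phi_N$ are uniformly Lipschitz by (5), and $e^{-\mathcal D/2}$ is continuous. Hence the convergence holds at every point of $H^s_0$. In particular $\mathcal D\ge0$, since $|\Phi_N|\le1$.

Finally, for any $A\in H^s_0$ and $\xi\in\mathbb R$, convergence at the point $\xi A$ reads

$$\int e^{i\xi S_NA/\sqrt N}\,dx\longrightarrow e^{-\xi^2\mathcal D(A)/2}.$$

Lévy's theorem completes the proof. ∎
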